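\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ANR}{\operatorname{ANR}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Hilbert cube manifolds with an upper curvature bound]
{Hilbert cube manifolds and homogeneity \\ of spaces with an upper curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spaces of directions of a connected, locally compact space with an upper curvature bound have a common homotopy type exactly if the space is a topological manifold or a Hilbert cube manifold. This removes the non-contractibility assumption from the regularity theorem of Lytchak and Nagano; their assumption on the dimension of the tangent spaces is removed as well. The main step is a disjoint disk theorem which requires neither finite dimension nor extendability of geodesics.
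\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
Denote by $Q$ the Hilbert cube. A metric space locally homeomorphic to open subsets of $Q$ is called a \emph{$Q$-manifold}. Our main result is:

\begin{thm}\label{thm: main}
For a connected, locally compact metric space $X$ with an upper curvature bound, the following conditions are equivalent:
\begin{enumerate}
\item $X$ is a topological manifold or a $Q$-manifold.
\item The homeomorphism group of $X$ acts transitively.
\item All spaces of directions $\Sigma_xX$ are homotopy equivalent.
\end{enumerate}
They are satisfied whenever all tangent spaces $T_xX$ are homeomorphic.
\end{thm}

A.~Lytchak and K.~Nagano proved in \cite[Theorem 1.1]{LN} that such an $X$ is a topological manifold if its spaces of directions are homotopy equivalent \emph{and non-contractible}, or if its tangent spaces are homeomorphic \emph{and finite-dimensional}. They pointed out that a convex Hilbert cube is a counterexample once the additional assumptions are dropped. By Theorem \ref{thm: main}, it is locally the only counterexample, up to homeomorphism. We use their theorem for the cases it covers. The new case is the following one.

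\begin{thm}\label{thm: Q}
A locally compact space with an upper curvature bound is a $Q$-manifold if and only if all of its spaces of directions are contractible.
\end{thm}

A space has the \emph{disjoint disk property} if any two maps of the $2$-disk into it can be uniformly approximated by maps with disjoint images. We derive Theorem \ref{thm: Q} from a statement valid in finite and infinite dimensions:

\begin{thm}\label{thm: ddp}
Let $X$ be a locally compact space with an upper curvature bound. If all spaces of directions of $X$ are $3$-connected, then $X$ has the disjoint disk property.
\end{thm}

The number $3$ is optimal, as $\R^4$ shows.

By \cite[Theorem 1.2]{LN}, the non-manifold points of a homology manifold with an upper curvature bound form a locally finite set. For spaces with the local homology of $Q$ we obtain:

\begin{thm}\label{thm: acyclic}
Let $X$ be a connected, locally compact space with an upper curvature bound, whose spaces of directions have the homology of a point. Then the set $E$ of points with non-contractible space of directions is countable. The complement of the closure of $E$ is the largest open subset of $X$ which is a $Q$-manifold.
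\end{thm}

Here countability cannot be improved to local finiteness: the closure of $E$ may be a Hilbert cube, Example \ref{ex: dense}.

\subsection{An application}
By a theorem of O.-H.~Keller, \cite{Keller}, infinite-dimensional compact convex subsets of a Hilbert space are homeomorphic to $Q$ and topologically homogeneous. There is the following non-linear counterpart.

\begin{cor}\label{cor: keller}
For a compact $\CAT(0)$ space $X$ with more than one point, the following are equivalent: $X$ is homeomorphic to $Q$; $X$ is topologically homogeneous; $X\setminus\{x\}$ is contractible for all $x\in X$.
\end{cor}

\subsection{Relation to earlier work}
Theorem \ref{thm: Q} is not a formal consequence of the theory of $\ANR$s. There are compact absolute retracts different from $Q$ in which all points are $Z$-sets, \cite{Singh}, \cite[Section 13]{BCK}. The recognition theorems of H.~Toru\'nczyk and of R.~Daverman and J.~Walsh, \cite{Tor}, \cite{DW}, reduce Theorem \ref{thm: Q} to the disjoint disk property, and this is where geometry is needed.

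In \cite{LN} this property is verified by induction over the fibers of strainer maps. T.~Fujioka and S.~Gu have extended that method and the finite-dimensional regularity theorems to Busemann spaces, \cite{FG}. In both works, non-trivial local homology makes geodesics extendable and the dimension finite. A space as in Theorem \ref{thm: Q} has no non-empty open subset with either of these properties.

We work instead with \emph{bisectors}, the level sets of differences of two distance functions. Such a difference can be decreased and increased by moving \emph{towards} points, so no geodesic has to be extended. We prove that two-dimensional subsets of generic bisectors can be avoided by disks. Then we push an arbitrary disk into a countable union of bisectors and points. This resembles general position arguments in products with a line, \cite{Dav}. The local models for our disks are the barycentric simplices of B.~Kleiner, \cite{Kleiner}. One step, Lemma \ref{lem: sard}, uses the quadratic nature of $\CAT(0)$ comparison, and we do not know whether Theorem \ref{thm: Q} has an analog for Busemann spaces.

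\subsection{Structure of the paper}
Section \ref{sec: prel} contains the reduction to compact $\CAT(0)$ spaces, topological tools and examples. Bisectors are studied in Section \ref{sec: bis}. In Section \ref{sec: ddp} we prove Theorem \ref{thm: ddp}. Theorems \ref{thm: main}, \ref{thm: Q} and Corollary \ref{cor: keller} are deduced in Section \ref{sec: reg}, and Theorem \ref{thm: acyclic} in Section \ref{sec: sing}.

\section{Preliminaries}\label{sec: prel}
\subsection{Notations}
Our references for upper curvature bounds are \cite{BH}, \cite{AKP}. We write $d_p$ for the distance function to $p$, $B_r(p)$ for the open ball, $B_r^*(p)$ for $B_r(p)\setminus\{p\}$ and $[x,y]$ for the geodesic between two points of a $\CAT(0)$ space. The closed unit disk in $\R^2$ is denoted by $D$. Dimension is covering dimension, and homology is singular with integer coefficients. Topological manifolds have finite dimension and no boundary.

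\subsection{Local topology}
Let $X$ have an upper curvature bound. By \cite{Kramer}, $X$ and its spaces of directions are $\ANR$s, and $B_r^*(x)$ is homotopy equivalent to $\Sigma_xX$ for small $r$. The inclusions between these punctured balls are homotopy equivalences. If $X$ is $\CAT(0)$, this applies to all $0<r\le\infty$.

\begin{lem}\label{lem: inv}
The homotopy type of $\Sigma_xX$ is determined by the topology of any neighborhood of $x$.
\end{lem}

\begin{proof}
Given two metrics with upper curvature bounds, choose small punctured balls $A_1\subset A_1'\subset A_2\subset A_2'$ around $x$, alternately for the first and the second metric. The inclusion $A_1'\to A_2$ has a left and a right homotopy inverse.
\end{proof}

\begin{lem}\label{lem: red}
Let $X$ be locally compact with an upper curvature bound. Every point of $X$ has a compact neighborhood $N$ with a $\CAT(0)$ metric inducing its topology, such that each $\Sigma_yN$ is contractible or homotopy equivalent to $\Sigma_yX$.
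\end{lem}

\begin{proof}
By a theorem of Lytchak and Stadler, \cite[Theorem 1.1]{LS}, a small open ball in $X$ carries a complete $\CAT(-1)$ metric, locally bi-Lipschitz to the given one. Let $N$ be a closed ball of this metric around the given point. In the corresponding open ball Lemma \ref{lem: inv} applies. For any other $y\in N$, the set $N\setminus\{y\}$ contracts along geodesics to the center.
\end{proof}

\subsection{Rectifiable and negligible sets}\label{subsec: rect}
Let $X$ be a compact $\CAT(0)$ space. We call a subset \emph{rectifiable} if it is covered by countably many Lipschitz images of compact subsets of $\R^2$. Such a set has Hausdorff dimension, hence dimension, at most $2$.

A map from a finite complex to $X$ can be approximated by Lipschitz maps: one subdivides and replaces the simplices by iterated geodesic cones. If the complex is at most $2$-dimensional, we may instead keep the map on a subcomplex and make the image of the complement rectifiable. For this, one triangulates the complement by simplices which become small near the subcomplex.

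A closed set $K\subset X$ is a \emph{$Z_2$-set} if the maps $D\to X\setminus K$ are dense among all continuous maps $D\to X$. We call a set \emph{negligible} if it is contained in a countable union of $Z_2$-sets. By the theorem of Baire, compact negligible sets are $Z_2$-sets. We will use the standard criterion:

\begin{lem}\label{lem: lcc}
Let $K\subset X$ be closed, and let $B\setminus K$ be non-empty and connected for every open ball $B$. Assume that any ball $U$ around any $x\in K$ contains a ball $V$ around $x$ such that all loops in $V\setminus K$ are contractible in $U\setminus K$. Then $K$ is a $Z_2$-set.
\end{lem}

\begin{proof}
By compactness, sufficiently small loops in $X\setminus K$ bound uniformly small disks in $X\setminus K$. Triangulate $D$ finely. Move the images of the vertices and then of the edges off $K$, and fill the resulting small loops.
\end{proof}

The next observation is well known, compare \cite{DW}, \cite[Section 4]{BCK}.

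\begin{lem}\label{lem: hom}
Assume $H_k(X,X\setminus\{x\})=0$ for all $x\in X$ and $k\le4$. Let $U\subset X$ be open and let $K$ be closed in $U$, with $\dim K\le m$. Then $H_k(U,U\setminus K)=0$ for $k\le 4-m$.
\end{lem}

\begin{proof}
We use induction on $m$, starting with $K=\emptyset$. Let $z$ be a class in $H_k(U,U\setminus K)$. For closed $A\subset K$ write $z_A$ for its image in $H_k(U,U\setminus A)$. Since $z_{\{x\}}=0$, any $x\in K$ has an open neighborhood $N$ in $K$ with $z_{\bar N}=0$ and $\dim(\bar N\setminus N)\le m-1$. Choose such sets $N_1,\dots,N_n$ covering the part of $K$ met by a chain representing $z$. Put $K_i=K\setminus(N_1\cup\dots\cup N_i)$, so that $z_{K_n}=0$. The set $K_{i-1}$ is the union of $K_i$ and $K_{i-1}\cap\bar N_i$, whose intersection has dimension at most $m-1$. By the Mayer--Vietoris sequence and the inductive assumption, $z_{K_i}=0$ implies $z_{K_{i-1}}=0$. Hence $z=0$.
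\end{proof}

\subsection{Hilbert cube manifolds}
Connected $Q$-manifolds are topologically homogeneous, compact contractible ones are homeomorphic to $Q$, and the complement of a point in $Q$ is contractible, \cite{Chapman}. We need the following form of the theorem of Daverman and Walsh, \cite{DW}; see \cite{BR} and \cite[Theorem 13.5]{BCK}.

\begin{thm}\label{thm: DW}
Let $X$ be a locally compact $\ANR$ with the disjoint disk property, such that $H_*(X,X\setminus\{x\})=0$ for all $x\in X$. If every map from a compact polyhedron to $X$ can be approximated by maps with finite-dimensional image, then $X$ is a $Q$-manifold.
\end{thm}

\subsection{Examples}
The examples below are not used in the proofs. We realize $Q$ as a compact convex subset of $\ell^2$ containing $0$. We use Reshetnyak's gluing theorem, and the fact that a contractible $\ANR$ strongly deformation retracts onto any closed contractible $\ANR$ in it.

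Theorems \ref{thm: main} and \ref{thm: Q} need local compactness:

\begin{exmp}
Glue $Q\times[0,1]$ to $\ell^2$ along $Q\times\{0\}$. In this $\CAT(0)$ space all complements of points, hence all spaces of directions, are contractible. It is locally compact at some points but not at all of them.
\end{exmp}

The last statement of Theorem \ref{thm: main} has no converse in infinite dimensions:

\begin{exmp}
Glue the convex sets $[2^{-i-1},2^{-i}]\times4^{-i}Q$, $i\ge0$, successively along their intersections and take the completion. In this compact $\CAT(0)$ space all complements of points are contractible, so it is homeomorphic to $Q$ by Corollary \ref{cor: keller}. The tangent space at the added point is a ray. All other tangent spaces have infinite dimension.
\end{exmp}

The set $E$ in Theorem \ref{thm: acyclic} need not have isolated points:

\begin{exmp}\label{ex: dense}
Let $Y$ be a non-simply connected Riemannian homology sphere, rescaled to be $\CAT(1)$. Let $Q_0$ be a small convex Hilbert cube in the unit sphere of $\ell^2$. Let $Z$ be the closed unit ball around the vertex $v$ of the Euclidean cone over $Y\times Q_0$. It is $\CAT(0)$, and $Z\setminus\{v\}$ is a $Q$-manifold homotopy equivalent to $Y$. Thus $Z\setminus\{z\}$ is contractible for $z\ne v$. The part $C$ of $Z$ over a slice $\{y\}\times Q_0$ is convex and isometric to a convex Hilbert cube in $\ell^2$.

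Choose homothetic copies $C_i\subset C$ of ratio $2^{-i}$, whose vertices $v_i$ are distinct and dense in $C$. Attach $Z_i=2^{-i}Z$ to $C$ along $C_i$, for all $i$. We obtain a compact $\CAT(0)$ space $X$. If $x\neq v_i$, then $Z_i\setminus\{x\}$ deformation retracts onto $C_i\setminus\{x\}$. Therefore $X\setminus\{x\}$ is homotopy equivalent to $Y$ if $x$ is one of the points $v_i$, and contractible otherwise.
\end{exmp}

\section{Bisectors}\label{sec: bis}
Throughout this section $X$ is a compact $\CAT(0)$ space with $H_k(X,X\setminus\{x\})=0$ for all $x$ and all $k\le4$.

\subsection{Critical points}
A \emph{difference function} is a function $h=d_p-d_q$ with $\ell=d(p,q)>0$. We call $x$ \emph{critical} for $h$ if $[x,p]$ and $[x,q]$ share a non-trivial initial segment. The functions $h$ and $-h$ have the same set $C$ of critical points.

Let $x_s$ be the point of $[x,p]$ at distance $s$ from $x$. By triangle comparison, $d(x_s,x'_s)\le d(x,x')$ whenever both points are defined. The function
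\[
s\mapsto h(x_s)=d_p(x)-s-d_q(x_s)
\]
is concave and non-increasing, and its last value is $-\ell$. Moreover, $h(x_s)=h(x)$ exactly if $x_s\in[x,q]$. If this function is constant on an interval $[s,s']$ with $s<s'$, it is constant on $[0,s']$. Consequently:
\begin{itemize}
\item If $x$ is not critical, then $h(x_s)$ is strictly decreasing.
\item If $h(x_s)<h(x)$, then $x_s$ is not critical.
\end{itemize}

On two-dimensional sets a Sard theorem holds. The second half of the proof is the density argument known from borderline versions of Sard's theorem, compare \cite{Bates}.

\begin{lem}\label{lem: sard}
If $S\subset X$ is rectifiable, then $h(S\cap C)$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
For $\delta>0$, let $C_\delta$ be the closed set of points $x$ for which $[x,p]$ and $[x,q]$ share an initial segment of length $\delta$. Let $x,x'\in C_\delta$ and set $y=x_\delta$, $y'=x'_\delta$. We have
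\[
d_p(x)\le d(x,y')+d_p(x')-\delta,\qquad d_q(x')\le d(x',y)+d_q(x)-\delta .
\]
In a $\CAT(0)$ space the sum of the squared diagonals of a quadrangle is at most the sum of its squared sides. Hence $d(x,y')^2+d(x',y)^2\le2\delta^2+2d(x,x')^2$. Using $a\le(a^2+\delta^2)/2\delta$, we deduce
\begin{equation}\label{eq: holder}
h(x)-h(x')\le d(x,y')+d(x',y)-2\delta\le d(x,x')^2/\delta .
\end{equation}

Let $f$ be a Lipschitz map from a compact planar set to $X$. Put $A=f^{-1}(C_\delta)$ and $g=h\circ f|_A$. It suffices to show that $g(A)$ is a null set. By \eqref{eq: holder}, $|g(a)-g(b)|\le M|a-b|^2$ for some $M$. Thus $g$ sends planar null sets to null sets, and only the density points of $A$ matter.

Fix a natural number $n$ and a density point $a$. For $b\in A$ close to $a$, divide the segment from $a$ to $b$ into $n$ equal parts. Each division point is within $|a-b|/n$ of a point of $A$. Summing along these points gives
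\[
|g(a)-g(b)|\le 9M|a-b|^2/n .
\]
Cover the density points by balls $B_{5r_i}(a_i)$ on which this estimate holds with $a=a_i$, such that $r_i\le1$ and the balls $B_{r_i}(a_i)$ are disjoint. Then $\sum r_i^2$ is bounded independently of $n$. So the image of the set of density points has outer measure $O(1/n)$, for every $n$.
\end{proof}

Fix once and for all a countable dense set of Lipschitz maps $D\to X$, and let $S_0$ be the union of their images. Given a rectifiable set $S$, we call a value $t\in(-\ell,\ell)$ of $h$ \emph{regular for $S$} if $h^{-1}(t)$ contains no critical point lying in $S\cup S_0$. By Lemma \ref{lem: sard}, almost all $t\in(-\ell,\ell)$ are regular for $S$.

\subsection{Subsets of regular bisectors}
\begin{prop}\label{prop: Z}
Let $K\subset h^{-1}(t)$ be compact and rectifiable. If $t$ is regular for $K$, then $K$ is a $Z_2$-set.
\end{prop}

\begin{proof}
We verify the assumptions of Lemma \ref{lem: lcc}. For any open ball $B$, Lemma \ref{lem: hom} gives $H_k(B,B\setminus K)=0$ for $k\le2$. Hence $B\setminus K$ is non-empty and connected, and its fundamental group is perfect.

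Let $U$ be a ball around $x\in K$. Since $x$ is not critical, we find $s>0$, balls $B^-\subset U\cap\{h<t\}$ and $B^+\subset U\cap\{h>t\}$, and a ball $V\subset U$ around $x$, with the following property. For all $z\in V$, the initial segments of length $s$ of $[z,p]$ and of $[z,q]$ end in $B^-$ and in $B^+$, respectively. Consider the open sets
\[
V_p=\{z\in V:[z,p]\cap K=\emptyset\},\qquad V_q=\{z\in V:[z,q]\cap K=\emptyset\}.
\]
Each of them is contractible within $U\setminus K$, since it can be moved along geodesics into $B^-$ or $B^+$.

Set $W=V_p\cup V_q$. By the monotonicity of $h$ along the geodesics to $p$ and $q$, any point of $V\setminus K$ outside $W$ is a critical point in $h^{-1}(t)$. In particular, it is not in $S_0$. Paths, loops and disks in $V\setminus K$ can be approximated by ones in $S_0$, hence by ones in $W$. Therefore $W$ is connected and $\pi_1(W)\to\pi_1(V\setminus K)$ is an isomorphism.

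Let $G$ be the quotient of $\pi_1(W)$ by the normal subgroup determined by all loops contained in $V_p$ or in $V_q$. By van Kampen's theorem, $G$ is the fundamental group of the graph whose vertices are the components of $V_p$ and of $V_q$, and whose edges are the components of $V_p\cap V_q$. So $G$ is free. It is also perfect, hence trivial. It follows that every loop in $V\setminus K$ is contractible in $U\setminus K$.
\end{proof}

\subsection{Retractions}
For $t\in(-\ell,\ell)$ define $r_{h,t}:X\to\{h\le t\}$ as follows. Points with $h\le t$ are fixed. Any other point $x$ is sent to the unique point of $[x,p]$ at which $h=t$. This map may be discontinuous at critical points in $h^{-1}(t)$.

\begin{lem}\label{lem: retr}
The maps $r=r_{h,t}$ have the following properties.
\begin{enumerate}
\item $r$ sends rectifiable sets to rectifiable sets.
\item If $y$ is not critical and $|h(y)|<\ell$, then $r_{h,t}(x)\to y$ as $x\to y$ and $t\to h(y)$.
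\item Let $K$ be compact and rectifiable, and let $t$ be regular for $K$. Then $r|_K$ is continuous and $r(K)\cap h^{-1}(t)$ is a $Z_2$-set.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) it suffices to see that $r$ is locally Lipschitz on $\{h>t\}$. Let $x,x'$ be nearby points at which $h\ge t+\eta$, with $\eta>0$. Write $r(x)=x_s$ and $r(x')=x'_{s'}$, where $s\le s'$. The point $x_{s'}$ is defined, since $h^{-1}(t)$ has positive distance from $p$. By concavity,
\[
\frac{\eta}{\operatorname{diam}X}\,(s'-s)\le t-h(x_{s'})=h(x'_{s'})-h(x_{s'})\le2d(x,x').
\]
As $d(r(x),r(x'))\le s'-s+d(x,x')$, this proves (1).

In (2), we have $h(y_s)<h(y)$ for any small $s>0$. Hence $h(x_s)<t$, and so $d(x,r(x))<s$, for all $(x,t)$ close to $(y,h(y))$.

In (3), continuity at points of $K\cap h^{-1}(t)$ follows from (2), and elsewhere from the proof of (1). The compact rectifiable set $r(K)\cap h^{-1}(t)$ consists of points of $K\cap h^{-1}(t)$ and of points $x_s$ with $h(x_s)<h(x)$. None of them is critical, so Proposition \ref{prop: Z} applies.
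\end{proof}

\section{Disjoint disk property}\label{sec: ddp}
Until the proof of Theorem \ref{thm: ddp}, $X$ is a compact $\CAT(0)$ space with $3$-connected spaces of directions. Thus Section \ref{sec: bis} applies, and all punctured balls are simply connected. By Lemma \ref{lem: lcc}, points are $Z_2$-sets.

\subsection{Filling of triangles}
The following disk is the closure of the non-degenerate part of a barycentric triangle, compare \cite[Section 4]{Kleiner}, \cite[Chapter 14]{AKP}. We need that difference functions are coordinates on it.

\begin{lem}\label{lem: triangle}
Let the triangle $\Gamma=[a,b]\cup[b,c]\cup[c,a]$ be a Jordan curve, and set $h=(d_a-d_c,d_b-d_c):X\to\R^2$. Then $h(\Gamma)$ is a Jordan curve. On the closure of the domain $\Omega$ bounded by it, there is a continuous map $\sigma:\bar\Omega\to X$ such that:
\begin{enumerate}
\item $h\circ\sigma$ is the identity, and $\sigma\circ h$ is the identity on $\Gamma$.
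\item $\sigma(\bar\Omega)$ is rectifiable and lies in any closed ball containing $\Gamma$.
\item No point of $\sigma(\Omega)$ lies on $\Gamma$ or is critical for a coordinate of $h$.
\end{enumerate}
\end{lem}

\begin{proof}
For $w\in\R^2$ consider the convex function
\[
m_w=\max\{d_a-w_1,\;d_b-w_2,\;d_c\}.
\]
Since balls are strictly convex, it has a unique minimum point $\sigma(w)$. By compactness, $\sigma:\R^2\to X$ is continuous. If $x\in\Gamma$ and $w=h(x)$, the three terms agree at $x$. No other point is at least as close as $x$ to both ends of a side containing $x$. Hence $\sigma(h(x))=x$, and $h$ is injective on $\Gamma$.

Suppose $h(\sigma(w))\ne w$. Then one of the three terms is smaller than $m_w$ at $x=\sigma(w)$. Subtracting any $\lambda\ge0$ from this term does not change the function near $x$, so $x$ remains its minimum point. Up to an additive constant, the new function is $m_{w+\lambda e}$, where $e$ is $(1,0)$, $(0,1)$ or $(-1,-1)$. Its three terms still do not agree at $x$. Thus $h\circ\sigma$ has no fixed point on a ray starting at $w$. This ray misses $h(\Gamma)$, and so $w\notin\bar\Omega$. This proves (1).

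No point is strictly closer than $x=\sigma(w)$ to all three vertices. Hence $(d_a^2,d_b^2,d_c^2)(x)$ is a boundary point of the open convex set of all vectors in $\R^3$ which strictly dominate some value of $(d_a^2,d_b^2,d_c^2)$. A supporting plane provides $\lambda$ in the standard $2$-simplex such that $x$ minimizes $f_\lambda=\lambda_1d_a^2+\lambda_2d_b^2+\lambda_3d_c^2$. If $x'$ minimizes $f_{\lambda'}$, the strong convexity of these functions gives
\begin{align*}
2d(x,x')^2&\le(f_\lambda-f_{\lambda'})(x')-(f_\lambda-f_{\lambda'})(x)\\
&\le2\operatorname{diam}X\cdot\|\lambda-\lambda'\|_1\cdot d(x,x').
\end{align*}
So the image of $\sigma$ lies in a Lipschitz image of the simplex. The projection onto a closed ball containing $\Gamma$ does not increase $m_w$. This proves (2).

Let $x\in\sigma(\Omega)$. Then $x\notin\Gamma$ by (1). Suppose that $[x,a]$ and $[x,c]$ share a non-trivial segment $[x,x']$. Since $x\notin[a,b]$, we have $x\notin[x',b]$. Therefore some point of $[x',b]$ is strictly closer than $x$ to both $x'$ and $b$, hence to $a$, $b$ and $c$. This is impossible. The other coordinate is treated in the same way.
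\end{proof}

\subsection{Pushing into bisectors}
We come to the main technical statement. It deals at once with the interior of a $2$-cell and with a neighborhood of an open edge in a $2$-complex.

Let $k\in\{1,2\}$ and let $\Omega\subset\R^k$ be open. If $k=2$, let $T$ be a point $o$. If $k=1$, let $T$ be a point $o$ with finitely many, possibly zero, copies of $[0,1)$ attached at $0$. We write $|v|$ for the distance from $v\in T$ to $o$. Set $O=\Omega\times T$ and identify $\Omega$ with $\Omega\times\{o\}$.

\begin{prop}\label{prop: push}
Let $\varphi:O\to X$ be a continuous map with rectifiable image. Assume:
\begin{enumerate}
\item[(a)] There is a map $h=(h_1,\dots,h_k):X\to\R^k$, whose coordinates are difference functions without critical points in $\varphi(\Omega)$, such that $h\circ\varphi$ is the identity on $\Omega$.
\item[(b)] $\varphi(O\setminus\Omega)$ is negligible and disjoint from $\varphi(\Omega)$.
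\end{enumerate}
Then, for any continuous $\epsilon:O\to(0,\infty)$, there is a continuous map $\varphi':O\to X$ with rectifiable, negligible image, such that $d(\varphi(w),\varphi'(w))<\epsilon(w)$ for all $w\in O$.
\end{prop}

\begin{proof}
The open set $\Omega$ lies in $h(X)$. Hence the $i$-th coordinate of a point of $\Omega$ is never an extremal value of $h_i$. For a cube $I=\prod[s_i,t_i]\subset\Omega$, we can thus form the composition $P_I:X\to X$ of the $2k$ retractions $r_{h_i,t_i}$ and $r_{-h_i,-s_i}$, those with $i=1$ being applied first. Each of them fixes $h^{-1}(I)$ pointwise. We do not claim that $P_I$ takes values in $h^{-1}(I)$.

\emph{Step 1: Local choices.} Fix $u\in\Omega$ and set $y=\varphi(u)$. Choose $e>0$ with $2e<\epsilon(u)$. By Lemma \ref{lem: retr}(2), there is $0<e'<e$ such that
\begin{equation}\label{eq: control}
P_I(B_{e'}(y))\subset B_e(y)
\end{equation}
for all cubes $I$ in some neighborhood of $u$. Choose $s>0$ so small that
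\[
N_u=\{(u',v):\|u'-u\|_\infty\le s,\ |v|\le s\}
\]
is a compact subset of $O$ on which $\epsilon>2e$, that $\varphi(N_u)\subset B_{e'}(y)$, and that \eqref{eq: control} holds for all cubes $I\subset N_u\cap\Omega$.

The boundary $\partial N_u$ of $N_u$ in $O$ is a finite complex of dimension at most $1$. By (a) and (b), its image misses $y$. Since $B^*_{e'}(y)$ is simply connected, $\varphi|_{\partial N_u}$ is null-homotopic in a compact set $A_u\subset B^*_{e'}(y)$. By Subsection \ref{subsec: rect}, we may assume that $A_u$ is rectifiable. Choose $\delta>0$ with $A_u\cap B_\delta(y)=\emptyset$. Finally, choose an open neighborhood $M_u\subset N_u$ of $u$ in $O$ with $\varphi(M_u)\subset B_{\delta/3}(y)$.

\emph{Step 2: A tiling.} Select countably many points $u$ such that the sets $M_u$ cover $\Omega$. Let $S$ be the union of $\varphi(O)$ and the corresponding sets $A_u$. It is rectifiable. By Lemma \ref{lem: sard}, some translate $\Lambda_1$ of the set of dyadic rationals has the property that all non-extremal values of $h_1$ in $\Lambda_1$ are regular for $S$. If $k=2$, let $S'$ be the union of the sets $r_{-h_1,-s_1}(r_{h_1,t_1}(S))$, for all such values $s_1<t_1$. It is rectifiable by Lemma \ref{lem: retr}(1), and we choose $\Lambda_2$ in the same way for $h_2$ and $S'$.

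Consider the correspondingly translated closed dyadic cubes of side at most $1$ which lie in one of the selected sets $M_u$. The maximal ones form a locally finite tiling of $\Omega$. For a tile $I$, apply the $2k$ retractions in $P_I$ successively to $S$. Then each of them is taken at a value regular for the set to which it is applied. Indeed, this is the choice of $\Lambda_i$, together with the fact that $r_{h_i,t_i}$ creates no new points in $h_i^{-1}(s_i)$.

Write $I^\circ$ for the interior of $I$ in $\R^k$. Choose a selected point $u=u(I)$ with $I\subset M_u$. If $k=2$, put $R_I=I$. If $k=1$, put
\[
R_I=\{(u',v):u'\in I,\ |v|\le\theta(u')\},
\]
where $\theta:I\to[0,1)$ is continuous and vanishes exactly at the two endpoints. Since $(h\circ\varphi)^{-1}(I^\circ)$ is a neighborhood of $I^\circ$ in $O$, we can take $\theta$ so small that, in both cases,
\begin{equation}\label{eq: R}
R_I\subset M_u\quad\text{and}\quad h(\varphi(R_I))\subset I .
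\end{equation}
The sets $R_I$ cover $\Omega$, form a locally finite family in $O$, and meet only along their boundaries $\partial R_I$. Each pair $(R_I,\partial R_I)$ is a finite CW pair.

By (b), it now suffices to extend each $\varphi|_{\partial R_I}$ to a map $R_I\to B_e(y)$ with rectifiable, negligible image. Here and below $y,e,e',\delta$ are those chosen for $u=u(I)$.

\emph{Step 3: A first extension.} Radial expansion from the center of $I$ moves $\partial R_I$ into $\partial N_u$ within $N_u\setminus I^\circ$. Hence $\varphi|_{\partial R_I}$ is null-homotopic in
\[
K=\varphi(N_u\setminus I^\circ)\cup A_u\subset S\cap B_{e'}(y),
\]
and so it extends to a map $F:R_I\to K$. By (a) and the choice of $\delta$,
\begin{equation}\label{eq: column}
K\cap B_\delta(y)\cap h^{-1}(I^\circ)\subset\varphi(O\setminus\Omega).
\end{equation}

\emph{Step 4: Improving the extension.} Choose a finite $\frac\delta4$-net $z_1,\dots,z_m$ in $X\setminus B_\delta(y)$ and set $g_j=d_y-d_{z_j}$. All $g_j$ are negative on $B_{\delta/3}(y)$. At any point outside $B_\delta(y)$, some $g_j$ exceeds $\delta/2$.

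Compose $F$ with $P_I$, and then successively with the retractions $r_{g_j,\tau_j}$. Here $\tau_j\in(0,\delta/2)$ is chosen regular for the image of the map obtained so far. By Lemma \ref{lem: retr}, the final map $F'$ is continuous and has rectifiable image. This image lies in $B_e(y)$, by \eqref{eq: control} and because the last $m$ retractions move points towards $y$. By \eqref{eq: R}, no retraction moves a point of $\varphi(\partial R_I)$. Thus $F'$ extends $\varphi|_{\partial R_I}$.

For each of the $2k+m$ retractions, Lemma \ref{lem: retr}(3) provides a $Z_2$-set, namely the intersection of its bisector with the image obtained right after its application. Let $Z$ be the union of these sets, and let $w\in R_I$. If the image of $w$ is moved at some stage, then $F'(w)$ lies in the $Z_2$-set of the last such stage. Otherwise $F'(w)=F(w)$ lies in $K\cap B_\delta(y)\cap h^{-1}(I)$. In that case it belongs to $Z$ if $h(F(w))\notin I^\circ$, and to the negligible set \eqref{eq: column} if $h(F(w))\in I^\circ$. Therefore $F'(R_I)$ is negligible.
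\end{proof}

\subsection{Approximation of disks}
\begin{thm}\label{thm: approx}
Any continuous map $f:D\to X$ can be approximated by maps whose images are $Z_2$-sets. In particular, $X$ has the disjoint disk property.
\end{thm}

\begin{proof}
Triangulate $D$ finely and replace $f$ on each edge by the geodesic with the same endpoints. Any two geodesics intersect in a segment, a point or not at all. So their union $G$ is a finite graph with geodesic edges, in which these geodesics and their intersections are subgraphs.

The boundary of a $2$-simplex is mapped onto a geodesic triangle. If its three sides have a common point, this triangle is a tree. Otherwise it consists of a geodesic triangle $\Gamma$ which is a Jordan curve, and of up to three segments attached at the vertices of $\Gamma$. For each simplex of the second kind, attach to $G$ the disk $\bar\Omega$ from Lemma \ref{lem: triangle} along $\Gamma$. We get a finite complex $Y$ and a map $\varphi:Y\to X$, given by the inclusion on $G$ and by $\sigma$ on the disks. The map from the $1$-skeleton of $D$ to $G$ extends to $\psi:D\to Y$, sending each $2$-simplex into the contractible subcomplex associated with it. By Lemma \ref{lem: triangle}(2), $\varphi\circ\psi$ is as close to $f$ as we wish. Hence it is enough to approximate $\varphi$ by maps with negligible image.

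First apply Proposition \ref{prop: push} with $k=2$ to each open $2$-cell $\Omega$. We take $\epsilon(w)$ small, and less than the distance from $\sigma(w)$ to the corresponding curve $\Gamma$. Together with the inclusion of $G$, this defines a continuous map $\varphi_1:Y\to X$ with rectifiable image. The set $\varphi_1(Y\setminus G)$ is negligible, and the image of each open $2$-cell misses its own curve $\Gamma$.

The open edges of $G$ have pairwise disjoint open neighborhoods in $Y$, each of which is the product of the edge with a space $T$ as above and meets $G$ only in this edge. We parametrize an open edge with endpoints $p,q$ by $d_p-d_q$, which has no critical points on it. Then $\varphi_1$ satisfies (a) and (b) on each of these neighborhoods $O$. Apply Proposition \ref{prop: push} with $k=1$ and a small function $\epsilon$ tending to $0$ at the boundary of $O$ in $Y$. We obtain a continuous map $\varphi_2:Y\to X$ which sends the complement of the vertices to a negligible set. Since points are $Z_2$-sets, $\varphi_2(Y)$ is negligible.
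\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ddp}]
The neighborhoods $N$ from Lemma \ref{lem: red} have the disjoint disk property by Theorem \ref{thm: approx}. Given $f,g:D\to X$, triangulate $D$ so finely that, for any two $2$-simplices $\Delta,\Delta'$, the sets $f(\Delta)$ and $g(\Delta')$ are disjoint or lie in the interior of a common $N$. As $X$ is an $\ANR$, small perturbations on a simplex extend to small perturbations on $D$. So each of the finitely many conditions $f'(\Delta)\cap g'(\Delta')=\emptyset$ is open and dense among the pairs $(f',g')$ close to $(f,g)$.
\end{proof}

\section{Topological regularity}\label{sec: reg}
\subsection{Contractible spaces of directions}
\begin{proof}[Proof of Theorem \ref{thm: Q}]
A convex Hilbert cube in $\ell^2$ has contractible spaces of directions. By Lemma \ref{lem: inv}, so does any $Q$-manifold with an upper curvature bound.

Conversely, let all $\Sigma_xX$ be contractible, and let $N$ be as in Lemma \ref{lem: red}. Then $N$ is a compact $\ANR$ with vanishing local homology. It has the disjoint disk property by Theorem \ref{thm: approx}. Maps from compact polyhedra to $N$ are approximated by Lipschitz maps, whose images have finite dimension. By Theorem \ref{thm: DW}, $N$ is a $Q$-manifold, and therefore so is $X$.
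\end{proof}

\subsection{Tangent spaces}
The homeomorphisms between tangent spaces in Theorem \ref{thm: main} need not preserve the origins. To handle this, we use a Rademacher-type argument, compare \cite{Lyt}.

\begin{lem}\label{lem: split}
Let $X$ be a connected, locally compact space of infinite dimension with an upper curvature bound. For every $k$, some tangent space of $X$ is isometric to a product $\R^k\times T'$.
\end{lem}

\begin{proof}
By \cite[Theorem A]{Kleiner}, $H_m(U,V)\ne0$ for some $m\ge k$ and some open sets $V\subset U\subset X$. Represent a non-zero class by a chain of small Lipschitz simplices. In a pair of $\ANR$s, a class of degree $m$ carried by a compact pair of dimension less than $m$ vanishes. Hence there is a Lipschitz map $f$ from an $m$-simplex $\Delta\subset\R^m$ into a small convex $\CAT(\kappa)$ ball $B$, with $\dim f(\Delta)\ge m$. We may assume that $f(\Delta)$ lies in the interior of $B$.

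Let $(z_j)$ be dense in $B$ and set $g_j=d_{z_j}\circ f$. The space $f(\Delta)$ is the inverse limit of the compact sets $(g_1,\dots,g_n)(\Delta)$. So one of them has dimension at least $m$, and thus positive $m$-dimensional Hausdorff measure. By the area formula, the matrix $(\partial_ig_j)$ has rank $m$ on a set of positive measure.

We have $d(f(w),f(w'))=\sup_j(g_j(w)-g_j(w'))$ for all $w,w'$. As in the standard construction of the metric derivative, \cite[proof of Theorem 1.1.2]{AGS}, this implies that for almost all $w$ each curve $c_i(t)=f(w+te_i)$ has at $t=0$ the metric speed
\[
\lambda_i=\sup_j\partial_ig_j(w)=\sup_j(-\partial_ig_j(w)).
\]
Fix such a point $w$ at which all $g_j$ are differentiable and the rank is $m$. Then all $\lambda_i$ are positive. Put $x=f(w)$ and let $\xi_j\in\Sigma_xX$ be the direction of $z_j$. Note that $z_j\ne x$, since $d_x\circ c_i$ is not differentiable at $0$.

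For small $\eta>0$, choose $j$ with $-\partial_ig_j(w)>\lambda_i\cos\eta$. Then the comparison angle at $x$ between $z_j$ and $c_i(t)$ is less than $\eta$ for small $t>0$. Consequently, the directions from $x$ to $c_i(t)$ converge to some $v_i^+\in\Sigma_xX$ as $t\downarrow0$. Moreover, $c_i$ stays within $\eta\lambda_it+o(t)$ of the geodesic to $z_j$, traversed with speed $\lambda_i$. We define $v_i^-$ in the same way for $t\uparrow0$. Applying the first variation formula to these geodesics and letting $\eta\to0$, we get, for all $j$,
\begin{equation}\label{eq: var}
\partial_ig_j(w)=-\lambda_i\cos\angle(\xi_j,v_i^+)=\lambda_i\cos\angle(\xi_j,v_i^-).
\end{equation}
By density, $\cos\angle(\xi,v_i^+)=-\cos\angle(\xi,v_i^-)$ for all $\xi\in\Sigma_xX$. So $v_i^\pm$ span a line in $T_xX$ whose two Busemann functions add up to zero. Then $T_xX$ is the union of the lines parallel to it, and the line lies in the maximal Hilbert factor of $T_xX$, \cite[II.2.14, II.6.15]{BH}. The scalar product with $\xi_j$ is linear on this factor. By \eqref{eq: var} and the rank condition, $v_1^+,\dots,v_m^+$ are linearly independent.
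\end{proof}

\subsection{Main theorem}
\begin{proof}[Proof of Theorem \ref{thm: main}]
Connected manifolds and $Q$-manifolds are homogeneous, so (1) implies (2). By Lemma \ref{lem: inv}, (2) implies (3). Assume (3). If the spaces of directions are not contractible, $X$ is a topological manifold by \cite[Theorem 1.1]{LN}. If they are, $X$ is a $Q$-manifold by Theorem \ref{thm: Q}.

Assume now that all tangent spaces are homeomorphic to a space $T$. If $T$ has finite dimension, $X$ is a topological manifold by \cite[Theorem 1.1]{LN}. Otherwise $X$ has infinite dimension, \cite{Kleiner}. By Lemma \ref{lem: split}, for every $k$ the space $T$ is homeomorphic to $\R^k\times T'$ with $T'$ contractible. The complement of a point $(a,b)$ in this product is homotopy equivalent to the join $\Sph^{k-1}*(T'\setminus\{b\})$, hence $(k-2)$-connected. As $k$ is arbitrary, the complement of any point of $T$ is weakly contractible. Thus every $\Sigma_xX$, being an $\ANR$ homotopy equivalent to $T_xX\setminus\{0\}$, is contractible, and (3) holds.
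\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: keller}]
The Hilbert cube has the second and the third property. Either of them implies, by Theorem \ref{thm: main}, that $X$ is a manifold or a $Q$-manifold. A closed manifold of positive dimension is not contractible, and a compact contractible $Q$-manifold is homeomorphic to $Q$.
\end{proof}

\section{Acyclic spaces of directions}\label{sec: sing}
Once more we play perfect groups against free groups.

\begin{prop}\label{prop: count}
Let $X$ be a compact $\CAT(0)$ space whose spaces of directions are connected and have perfect fundamental groups. Then all but countably many of them are simply connected.
\end{prop}

\begin{proof}
For a loop $\gamma$ in $X$, let $E_\gamma$ be the set of points $x$ off $\gamma$ such that $\gamma$ is not contractible in $X\setminus\{x\}$. As $\gamma$ runs through a countable dense set of loops, the sets $E_\gamma$ cover all points in question. So it suffices to show that $E_\gamma$ is discrete. Suppose that points $y_i\in E_\gamma\setminus\{y\}$ converge to $y\in E_\gamma$.

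The points $y_i$ keep a definite distance from $\gamma$. Hence we can divide $\gamma$ into $n$ arcs, such that any two points of one arc are seen from every $y_i$ at an angle less than $1$. Free groups are residually solvable, and a word of length at most $n$ lies in a retract of rank at most $n$. So there is some $m$ such that no non-trivial element of length at most $n$ in a free group lies in the $m$-th derived subgroup. The group $\pi_1(X\setminus\{y\})$ is perfect. Therefore there is a compact, path connected set $Z\subset X\setminus\{y\}$ containing $\gamma$, such that $\gamma$ lies in the $m$-th derived subgroup of $\pi_1(Z)$. We may assume that no $y_i$ is in $Z$.

Set $A_i=\{z\in Z:y_i\in[y,z]\}$. This set is not empty, since otherwise $\gamma$ would contract along geodesics to $y$ in $X\setminus\{y_i\}$. We claim that $\angle_{y_i}(z_i,z_i')\to0$ for any $z_i,z_i'\in A_i$. Indeed, we may assume $z_i\to z$ and $z_i'\to z'$. Since $\angle_y(z_i,z_i')=0$, we have $\angle_y(z,z')=0$. The claim follows from the upper semicontinuity of angles, \cite[II.3.3]{BH}.

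Fix $i$ so large that all these angles are less than $1$, and fix $z\in A_i$. The sets
\[
V=\{x:y_i\notin[x,y]\},\qquad V'=\{x:y_i\notin[x,z]\}
\]
are open, contractible subsets of $X\setminus\{y_i\}$, and they cover $Z$. Each of our arcs lies in $V$ if it misses $A_i$, and in $V'$ otherwise. By van Kampen's theorem, $\pi_1(V\cup V')$ is free, and $\gamma$ is represented by a word of length at most $n$. This word lies in the $m$-th derived subgroup, so it is trivial. This contradicts $y_i\in E_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: acyclic}]
An acyclic $\ANR$ has perfect fundamental group, and it is contractible if this group is trivial. The space $X$ is separable, so the interiors of countably many sets $N$ as in Lemma \ref{lem: red} cover it. By Lemma \ref{lem: inv} and Proposition \ref{prop: count}, $E$ is countable. By Theorem \ref{thm: Q}, an open subset of $X$ is a $Q$-manifold exactly if it misses $E$.
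\end{proof}

\end{document}
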